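\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Landing and escape of geodesic Loewner paths with general boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A slit grows geodesically into the upper half-plane in a Laplacian field with non-constant values on the real axis. For arbitrary data lying above the value on the slit, including singular measures, it is proved that the slit converges to a single point of the real axis or to infinity. It meets the axis at a right angle if, near that point, the excess of the data over the slit value either vanishes or is continuous and positive. For arbitrary data lying below the slit value, every slit able to start escapes vertically. These behaviours had previously been found numerically for top-hat and dipole data. For both examples a unique threshold between capture and escape is established, and the reported thresholds are corrected. Symmetric pairs escaping from inside the top-hat are proved to open at the angle $\pi/5$, apart from at most one threshold pair, which opens at the angle $\pi$.
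\end{abstract}

\section{Introduction}

Thin fingers advancing into a Laplacian field, such as streams cut by groundwater, can be modelled as slits whose tips follow the streamlines of the field. Loewner's equation reduces this geodesic growth to ordinary differential equations (ODEs) \cite{selander,CM,gubiec}. The growth rule is equivalent to the principle of local symmetry \cite{cohen,deva}, and it also arises as a scaling limit of particle aggregation \cite{higgs}. In the Loewner formulation of these works the field is constant on the boundary, so a single slit is simply a hyperbolic geodesic to infinity.

McDonald \cite{mcd} allowed the field to vary along the real axis. For a top-hat profile and for a dipole he computed paths which escape and paths which turn back toward the axis. He also observed numerically that escaping pairs approach the opening angle $\pi/5$ known for constant data. It was proposed there that general data be treated by discretisation.

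This work determines the fate of a single slit for all data lying on one side of the slit value, a class containing every single-slit example of \cite{mcd}. The difficulty is that the field depends on the whole history of the slit, so that competing sources might draw the tip back and forth indefinitely. Smoothness of the driving function does not prevent this. Loewner traces can fail to converge at their final time, and the collision theorem of Lind, Marshall and Rohde \cite{LMR} requires the asymptotic form of the driving function to be known. Here the tip is mapped to infinity, where the growth becomes a cubic flow about a moving centre of mass, and oscillation is excluded by finding invariant regions for that flow.

The main theorem is stated in \S\ref{back} and proved in \S\S\ref{law}--\ref{endpt}. Top-hat and dipole data are treated in \S\S\ref{traj}--\ref{dip}.

\section{Background}\label{back}

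Let $w=g_t(z)$ solve Loewner's equation
\begin{equation}\label{loewner}
\frac{dg_t}{dt}=\frac{2}{g_t-a(t)},\qquad g_0(z)=z=x+iy,\qquad a(0)=a_0 .
\end{equation}
For locally Lipschitz $a$, the function $g_t$ maps the upper half-plane minus a simple slit onto the upper half-plane, and the slit meets the real axis only at $a_0$ \cite{MR}. The tip $\gamma(t)$ maps to $a(t)$. The slit has half-plane capacity $2t$, so it is unbounded if it grows for all $t>0$.

The field $\phi$ is harmonic off the slit. It equals $h_0$ on the slit and $h(x)$ on the real axis, and $\phi\sim y$ as $y\to\infty$. The data are represented by the measure $d\mu=\pi^{-1}(h-h_0)\,dx$, to which a dipole of complex potential $q/(z-x_0)$ adds $-q\delta_{x_0}$. More generally, $\mu$ may be any real measure which vanishes near $a_0$ and has $\int(1+x^2)^{-1}d|\mu|<\infty$. Poisson's formula in the $w$-plane gives $\phi=h_0+{\rm Im}\,F(g_t(z))$, where $F$ is real near $a$ and
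\begin{equation}\label{pot}
F'(w)=1+\int\frac{g_t'(x)\,d\mu(x)}{(g_t(x)-w)^2}.
\end{equation}
The flux entering the tip is a positive multiple of $V(t)=F'(a(t))$.

Near the tip $F(g_t(z))=F(a)+c_1(z-\gamma)^{1/2}+c_2(z-\gamma)+\cdots$, and local symmetry is the condition $c_2=0$ \cite{cohen,deva}. A slit with real-analytic driving function is called \emph{geodesic} if $V>0$ and $c_2=0$ throughout its growth. It \emph{escapes vertically} if it grows for all time, with $\gamma\to\infty$ and $\arg\dot\gamma\to\pi/2$.

\begin{theorem}\label{main}
If $V(0)>0$ there is a unique maximal geodesic slit $\gamma(t)$, $0\le t<T\le\infty$.
\begin{enumerate}
\item[(i)] If $\mu\ge0$, then $\gamma(t)$ converges as $t\to T$ to a point $x^*\in\mathbb R\cup\{\infty\}$.
\item[(ii)] Suppose in addition that $x^*$ is finite, and that near $x^*$ the measure $\mu$ either vanishes or has a continuous positive density. Then $\arg\dot\gamma\to-\pi/2$.
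\item[(iii)] If $\mu\le0$, the slit escapes vertically and $\int_0^\infty\dot a^2\,dt\le3\log(1/V(0))$.
\end{enumerate}
\end{theorem}

The sign conditions cannot simply be dropped. For $a_0=0$ and $\mu=Q(\delta_1+\delta_{-1}-\delta_2-\delta_{-2})$, symmetry gives $a\equiv0$ and
\[
V=1+2Q\left[(1+4t)^{-3/2}-2(4+4t)^{-3/2}\right].
\]
For large $Q$ this is initially positive but vanishes in finite time, so the slit stalls inside the half-plane.

\section{Determining the driving function}\label{law}

\subsection{The growth law}\label{growth}

With $Z=g_t(z)-a(t)$, equation (\ref{loewner}) becomes $dt/dZ=Z/(2-\dot aZ)$, which is analytic near $Z=0$. The solution through $(Z,t)$ reaches $Z=0$ at the complex time
\begin{equation}\label{U}
U=t-\tfrac14Z^2-\tfrac1{12}\dot a(t)Z^3+O(Z^4),
\end{equation}
and $U$ is constant along solutions. Fix $t>0$. At a slightly earlier time the map $g$ is conformal near $\gamma(t)$, and $Z$ is small and non-zero there. Evaluating $U$ at that time shows that it is a conformal function of $z$ near $\gamma(t)$. Hence, for a constant $C\ne0$,
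\[
(z-\gamma(t))^{1/2}=CZ\left(1+\tfrac16\dot aZ+O(Z^2)\right).
\]
Comparison with $F(a+Z)-F(a)=F'(a)Z+\frac12F''(a)Z^2+\cdots$ shows that $c_2=0$ if and only if
\begin{equation}\label{adot}
\frac{da}{dt}=3\,\frac{F''(a)}{F'(a)} .
\end{equation}
Solving $U=t+\delta$ for $Z$ also gives a convergent series in $\sqrt\delta$,
\begin{equation}\label{tip}
g_t(\gamma(t+\delta))-a(t)=2i\sqrt\delta+\tfrac23\dot a\,\delta+O(\delta^{3/2}).
\end{equation}

The arc (\ref{tip}) has curvature $\dot a/3$ at its base, and the streamline through $a$ has curvature $F''(a)/F'(a)$. Thus (\ref{adot}) is also the result of matching curvatures, which is the criterion used in \cite{mcd}. The coefficient $2\sqrt2$ obtained there should therefore be $3$. This coefficient is familiar from the change-of-coordinates formula for Loewner chains \cite{LSW} and from the limit $b\to\infty$ of Laplacian-$b$ motion \cite{lawler}. What is new here is the analysis of the solutions.

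\subsection{Mapping the tip to infinity}

Put $\zeta=1/(a_0-z)$ and $\xi_t(\zeta)=1/(a(t)-g_t(z))$. Real values of $\zeta$ are denoted by $s$, and the tip in the $\zeta$-plane by $\tilde\gamma$. Let $\nu$ be the image of $(x-a_0)^{-2}d\mu(x)$ together with a unit mass at $s=0$. This is a finite measure supported in a compact subset of some bounded interval $(\alpha,\beta)$. Since $\xi'=g_t'\xi^2/\zeta^2$, $\xi(0)=0$ and $\xi'(0)=1$, equations (\ref{loewner}), (\ref{pot}) and (\ref{adot}) become
\begin{equation}\label{xi}
\dot\xi=-2\xi^3+6\bar\xi\xi^2,\qquad V=\int\xi'\,d\nu,\qquad
\bar\xi=\frac1V\int\xi\xi'\,d\nu=-\frac{\dot a}6 ,
\end{equation}
with $\xi_0(s)=s$. This is an analytic ODE on the open subset $V>0$ of $C^1[\alpha,\beta]$. It has a unique maximal solution, analytic in $t$, which continues as long as $\xi$, $\xi'$ and $1/V$ stay bounded. This proves the first assertion of theorem \ref{main}.

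By (\ref{tip}),
\begin{equation}\label{blow}
\xi_t(\tilde\gamma(t+\delta))=\frac{i}{2\sqrt\delta}+\bar\xi(t)+O(\sqrt\delta).
\end{equation}
So a point about to be reached by the tip runs to infinity along the vertical line through $\bar\xi$.

\subsection{A test for perpendicular approach}

Given $s_1<s_2$, let subscripts $1,2$ denote values at these points, and put
\[
W=\frac{2\xi-\xi_1-\xi_2}{\xi_2-\xi_1},\qquad
\hat m=\frac{2\bar\xi-\xi_1-\xi_2}{\xi_2-\xi_1},\qquad
d\sigma=\tfrac14(\xi_2-\xi_1)^2dt .
\]
Then (\ref{xi}) gives
\begin{equation}\label{W}
\frac{dW}{d\sigma}=-2(W^2-1)(W-3\hat m).
\end{equation}
The following test is in the spirit of the collision theorem of \cite{LMR}, and has a short direct proof.

\begin{lemma}\label{perp}
If $\hat m\to0$ and $\sigma\to\infty$ as $t\to T$, then $\tilde\gamma$ converges to a point of $(s_1,s_2)$ and its direction of motion tends to $-i$.
\end{lemma}

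\begin{proof}
Let $0<\delta\le1/100$, and choose $\sigma_0$ so that $|\hat m|\le\delta$ for $\sigma\ge\sigma_0$. For $\sigma_0\le\sigma<\sigma'$ write $W_\sigma(\tilde\gamma(\sigma'))=X+iY$. Then
\[
\frac{dX}{d\sigma}=2(1-X^2)(X-3\hat m)+6Y^2(X-\hat m),\qquad
\frac{dY}{d\sigma}=2Y(1+Y^2-3X^2+6\hat mX).
\]
The regions $X\ge3\delta$ and $X\le-3\delta$ are forward invariant, whereas $X\to\hat m(\sigma')$ as $\sigma\to\sigma'$ by (\ref{blow}). Hence $|X|<3\delta$, and so $dY/d\sigma\ge Y(1+Y^2)$. It follows that $\int Y\,d\sigma\le\pi/2$, and that $Y(\sigma_0)\to0$ as $\sigma'\to\infty$.

The tangent vector $\partial(X+iY)/\partial\sigma'$ obeys the linearisation of (\ref{W}), so its argument changes at the rate $-12(X-\hat m)Y$. By (\ref{blow}) this argument tends to $-\pi/2$ as $\sigma\to\sigma'$. At $\sigma=\sigma_0$ it is therefore within $24\pi\delta<\pi/4$ of $-\pi/2$. Thus the curve $\sigma'\mapsto W_{\sigma_0}(\tilde\gamma(\sigma'))$ descends as a Lipschitz graph to a point of $[-3\delta,3\delta]$. Near that point $W_{\sigma_0}^{-1}$ is conformal, with positive derivative on the real axis. Since $\delta$ is arbitrary, the lemma follows.
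\end{proof}

\begin{lemma}\label{esc}
Let $T=\infty$. If $\int_0^t|\dot a|=o(\sqrt t)$, then $\xi_t(s)\sim{\rm sgn}(s)/(2\sqrt t)$ for $s\ne0$. If $\dot a=o(t^{-1/2})$, the slit escapes vertically.
\end{lemma}

\begin{proof}
The quantity $\ell=1/\xi_t(s)$ satisfies $d\ell^2/dt=4+2\dot a\ell$. Integrating gives first $\sup_{[0,t]}|\ell|=O(\sqrt t)$ and then $\ell^2\sim4t$. If $\dot a=o(t^{-1/2})$, lemma \ref{perp} therefore applies to the pair $\alpha,\beta$. The limit is $\zeta=0$ because the slit is unbounded, and $z=a_0-1/\zeta$ gives $\arg\dot\gamma\to\pi/2$.
\end{proof}

\section{The end point of the slit}\label{endpt}

\subsection{The case $\mu\le0$}

Here $\nu\le0$ away from $s=0$, and $\xi(0)=0$. So $V\le1$, and (\ref{xi}) gives
\[
\dot V=-6\int\xi^2\xi'\,d\nu+12\bar\xi^2V\ \ge\ \tfrac13\dot a^2V .
\]
Hence $V\ge V(0)$ and $\int_0^T\dot a^2dt\le3\log(1/V(0))$. Moreover
\[
\partial_t\log|\xi|=-2\xi^2-\dot a\xi\le\dot a^2/8,\qquad
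\partial_t\log\xi'=-6\xi^2-2\dot a\xi\le\dot a^2/6 .
\]
Thus $\xi$ and $\xi'$ are bounded, and $T=\infty$.

Square integrability of $\dot a$ implies $\int_0^t|\dot a|=o(\sqrt t)$, so $\sup_{[\alpha,\beta]}|\xi|=O(t^{-1/2})$ by lemma \ref{esc}. Since $g_t'\le1$ on the real axis, $\xi'\le\xi^2/s^2\to0$ for $s\ne0$. Dominated convergence in (\ref{xi}) now gives $\dot a=o(t^{-1/2})$, and lemma \ref{esc} proves theorem \ref{main}(iii).

\subsection{The case $\mu\ge0$: a cubic flow}

For the rest of this section $\nu\ge0$. Consider
\begin{equation}\label{cubic}
\partial_\tau G=-2(G-m)^3,\qquad m=\frac1M\int GG'\,d\nu,\qquad M=\int G'\,d\nu,
\end{equation}
with $G(\zeta)=\zeta$ at $\tau=0$. Write $L=G(\alpha)$, $R=G(\beta)$, $D=R-L$ and $\eta=G-m$. Since $L<m<R$, the intervals $[L,R]$ shrink, and $e^{-6(\beta-\alpha)^2\tau}\le G'\le1$ on $[\alpha,\beta]$. So (\ref{cubic}) has a solution for all $\tau\ge0$.

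Substitution shows that $\xi=(G-G(0))/G'(0)$ solves (\ref{xi}) in the time $dt=G'(0)^2d\tau$. It suffices to show that $\tilde\gamma$ tends to a real limit as $\tau\to\infty$, since the slit then cannot be continued and $t\to T$. The quantities $W$, $\hat m$ and $\sigma$ are unchanged when $\xi,\bar\xi,t$ are replaced by $G,m,\tau$.

For $s_1<s_2$ let $\Delta=G_2-G_1$. Directly from (\ref{cubic}),
\begin{equation}\label{id}
\partial_\tau\log G'=-6\eta^2,\qquad
\partial_\tau\frac{G''}{G'}=-12\eta G',\qquad
\partial_\tau\log\Delta=-2(\eta_1^2+\eta_1\eta_2+\eta_2^2).
\end{equation}
In particular $-2D^2\le\partial_\tau\log D\le0$, so $\int^\infty D^2d\tau=\infty$. The standard conformal covariant $\Theta=G_1'G_2'/\Delta^2$ satisfies
\begin{equation}\label{Theta}
\partial_\tau\log\Theta=-2\Delta^2,\qquad\hbox{and hence}\qquad
\int_0^\infty G_1'G_2'\,d\tau\le\frac1{2(s_2-s_1)^2}.
\end{equation}
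For any fixed real $s_0$, (\ref{id}) also gives
\begin{equation}\label{flux}
\partial_\tau\frac{G'}{G-G(s_0)}=\big[\,6(m-G(s_0))-4(G-G(s_0))\,\big]G' .
\end{equation}

Finally, the Schwarzian derivative of $G$ has $\tau$-derivative $-12G'^2$. Therefore $J=(G')^{-1/2}$ satisfies
\begin{equation}\label{convex}
J''=kJ,\qquad k=6\int_0^\tau G'^2d\tau ,
\end{equation}
and is strictly convex for $\tau>0$. By (\ref{id}), $G''(\alpha)>0>G''(\beta)$. So $G'$ increases to a unique maximum at a point $\theta(\tau)\in(\alpha,\beta)$ and decreases beyond it, and $\theta$ is continuous. It may be thought of as the boundary point most exposed to the tip. It will be shown that $\theta$ converges, and then that the tip has the same limit.

The next lemma says that, over a gap in the data, a source which has gained the advantage keeps it. Its mirror image holds by symmetry.

\begin{lemma}\label{gap}
Let $\alpha<s_1<s_2<\beta$, $\nu((s_1,s_2))=0$ and $0<\delta\le1/10$. Suppose that at some time
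\begin{equation}\label{spread}
W(\alpha)\ge-1-\delta,\qquad W(\beta)\le1+\delta,
\end{equation}
and $\hat m\le-3\delta$. Then there are $s\in(s_1,s_2)$ and $\epsilon>0$ such that at all later times $m<G(s)$ and $\int_{[\alpha,s_1]}G'd\nu\ge\epsilon\Delta$.
\end{lemma}

\begin{proof}
Choose $s$ with $W(s)=\delta$ at the given time, and put
\[
P=\int\frac{G'\,d\nu}{G-G(s)},\qquad \ell=G(s)-G_1,\qquad E=\ell-(R-G(s)).
\]
Let $M_-$ and $M_+$ be the masses of $G'd\nu$ to the left and right of the gap. At the given time $E>0$, and $\hat m\le-3\delta$ implies $(1+3\delta)M_+\le(1-2\delta)M_-$. Hence at that time
\[
\tfrac12\Delta P\le\frac{M_+}{1-\delta}-\frac{M_-}{1+2\delta}<0 .
\]

While $E\ge0$, the values $v=G-G(s)$ on the support of $\nu$ satisfy $v\le-\ell$ or $0<v\le\ell$. In either case $v\le\ell^2/v$. With (\ref{flux}) this gives
\[
\partial_\tau P=2M(m-G(s))\le2\ell^2P .
\]
So $P$ is negative and decreasing, and $\eta(s)>0$. At a first zero of $E$, writing $\eta=\eta(s)$,
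\[
\partial_\tau E=-2\left[2\eta^3-(\eta-\ell)^3-(\eta+\ell)^3\right]=12\ell^2\eta>0,
\]
which is impossible. Thus $E>0$ and $m<G(s)$ for all later times. Finally $M_-\ge\ell|P|\ge\frac12\Delta|P|$, and $|P|$ increases.
\end{proof}

\subsection{Convergence of $\theta$}

Suppose that the open interval $I=(\liminf\theta,\limsup\theta)$ is not empty. A contradiction is reached in three steps.

\emph{Step 1: screening.} Take $s_1<s_2$ in $I$ and let $\Lambda=\log(G_2'/G_1')$. For $\tau\ge1$ the coefficient $k$ in (\ref{convex}) has a positive lower bound on $[\alpha,\beta]$. So there is $\Lambda_0>0$ such that $\Lambda\le-\Lambda_0$ when $\theta\le s_1$, and $\Lambda\ge\Lambda_0$ when $\theta\ge s_2$. Thus $\Lambda$ crosses $(-\Lambda_0,\Lambda_0)$ infinitely often.

During a crossing $\theta\in(s_1,s_2)$. Then $G'\le\max(G_1',G_2')$ outside $[s_1,s_2]$ and $G'\ge\min(G_1',G_2')$ inside, so $D\le C\Delta$ for a fixed $C$. By (\ref{id}), $|\partial_\tau\Lambda|\le12\Delta D\le12C\Delta^2$. Each crossing therefore adds at least a fixed amount to $\int\Delta^2d\tau$, and (\ref{Theta}) gives $\Theta\to0$.

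When $\theta\le s_1$, the function $G'$ decreases on $[s_1,\beta]$. Then $G_2'/G_1'\le(s_2-s_1)^2\Theta$ and $R-G_1\le(s_2-s_1)G_1'+(\beta-s_2)G_2'$. Since $s_2$ may be taken arbitrarily close to $s_1$, for every $s\in I$
\begin{equation}\label{screen}
\frac{R-G(s)}{G'(s)}\to0\quad\hbox{as $\tau\to\infty$ through times at which $\theta\le s$.}
\end{equation}
Likewise $(G(s)-L)/G'(s)\to0$ through times at which $\theta\ge s$.

\emph{Step 2: the case $\nu(I)>0$.} Choose $[s_1,s_2]\subset I$ of positive mass. By Lebesgue's differentiation theorem for finite measures, there are $s\in I$ with $s>s_2$, and $C<\infty$, such that
\begin{equation}\label{maxfn}
\nu([s-r,s+r])\le Cr\qquad\hbox{for all } r>0 .
\end{equation}
Put $\ell=R-G(s)$ and
\[
\Psi=\int_{[\alpha,s)}\frac{G'\,d\nu}{R-G},\qquad
M_-=\int_{[\alpha,s)}G'd\nu,\qquad M_+=M-M_- ,
\]
so that $M_-\ge\ell\Psi$. By (\ref{screen}) and Fatou's lemma on $[s_1,s_2]$, there is a time $\tau_0$ at which $\theta\le s_1$ and $\Psi>2C$. Let $\tau_1$ be the first later time at which $\theta=s$ or $\Psi=2C$. It exists because $s\in I$.

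For $\tau_0\le\tau\le\tau_1$, the superlevel sets of $G'$ in $[s,\beta]$ are intervals with left end $s$. Applying (\ref{maxfn}) to each of them gives $M_+\le C\int_s^\beta G'=C\ell$. Hence $M_-\ge2M_+$, that is, $M_-\ge\frac23M$. By (\ref{flux}) with $s_0=\beta$,
\[
\partial_\tau\Psi=\int_{[\alpha,s)}\big[6(R-m)-4(R-G)\big]G'd\nu\ \ge\ (R-m)(6M_--4M)\ \ge\ 0 .
\]
Therefore $\Psi>2C$ and $\theta=s$ at time $\tau_1$.

At that time $G'$ increases on $[\alpha,s]$. The same use of (\ref{maxfn}) shows that the part of $M_-$ on which $G(s)-G\le v$ has mass at most $Cv$. Consequently
\[
\int_{[\alpha,s)}(G(s)-G)G'd\nu\ \ge\ \int_0^{M_-/C}(M_--Cv)\,dv=\frac{M_-^2}{2C}\ >\ 2C\ell^2 ,
\]
whereas $\int_{[s,\beta]}(G-G(s))G'd\nu\le\ell M_+\le C\ell^2$. So $m<G(s)$, and by (\ref{id}) the ratio $G''(s)/G'(s)$ has negative $\tau$-derivative at $\tau_1$. This is impossible, since the ratio is negative just before $\tau_1$ and zero at $\tau_1$.

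\emph{Step 3: the case $\nu(I)=0$.} Take $s_1<s_0<s_2$ in $I$. When $\theta=s_0$, both $\Delta\ge(s_2-s_0)G_2'$ and $\Delta\ge(s_0-s_1)G_1'$. By (\ref{screen}) and its mirror image, (\ref{spread}) holds with $\delta=1/10$ at some such time. By (\ref{W}) it continues to hold while $|\hat m|\le3/10$.

Either $|\hat m|<3/10$ from then on, in which case $m<G_2$, or lemma \ref{gap} or its mirror image applies at the first time that $|\hat m|\ge3/10$. In each case there is $s\in I$ for which $\eta(s)$ eventually has a fixed sign, say positive. By (\ref{id}), $G''(s)/G'(s)$ then decreases. Once $\theta<s$ it therefore remains so, contradicting $s\in I$.

Hence $\theta$ has a limit $s^*$. It lies in the convex hull of the support of $\nu$, because $\eta$ has a fixed sign at each point outside that hull. In particular $\alpha<s^*<\beta$.

\subsection{Convergence of the tip}

Fix $s_1,s_2$ with $\alpha<s_1<s^*<s_2<\beta$, and take $s_3\in(s^*,s_2)$. Eventually $\theta<s_3$, and then $D\le\int_\alpha^{s_3}G'+(\beta-s_3)G'(s_3)$. So (\ref{Theta}) gives $\int^\infty G_2'D\,d\tau<\infty$. In the time $\int D^2d\tau$, which is unbounded, the ratio $G_2'/D$ is thus integrable. Its logarithm is Lipschitz in that time by (\ref{id}), so the ratio tends to zero. The same holds at $s_1$. Therefore
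\begin{equation}\label{conc}
G'=o(D)\ \hbox{ uniformly on }[\alpha,\beta]\setminus(s_1,s_2),\qquad \Delta/D\to1 .
\end{equation}

Given $\tau$, let $\tau'=\tau+D(\tau)^{-2}$, and follow the point $G(\tilde\gamma(\tau'))=X+iY$ from time $\tau$ until it reaches infinity at time $\tau'$. On the line $X=R$, equation (\ref{cubic}) gives $\partial_\tau(X-R)=6(R-m)Y^2>0$. So the region $X\ge R$ is forward invariant, and similarly so is $X\le L$. By (\ref{blow}), $X\to m(\tau')$, and hence $L<X<R$ throughout. Also
\[
\partial_\tau Y=2Y\left(Y^2-3(X-m)^2\right).
\]
Since $\partial_\tau Y\le2Y^3$, reaching infinity takes time at least $1/(4Y^2)$. If $Y\ge2D$, this inequality persists and $\partial_\tau Y\ge Y^3/2$, so it takes time at most $1/Y^2$. It follows that $D/2\le Y\le2D$ at time $\tau$.

The interval $[G_1,G_2]$ then subtends at $X+iY$ an angle of at least $\Delta Y/(Y^2+D^2)\ge2\Delta/(5D)$, which exceeds $1/3$ for large $\tau$. This angle is $\pi$ times the harmonic measure of $[s_1,s_2]$ in the slit domain, and harmonic measure increases when the slit is removed. So $[s_1,s_2]$ subtends an angle of at least $1/3$ at $\tilde\gamma(\tau')$, whence
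\[
|\tilde\gamma(\tau')-s^*|\le(s_2-s_1)/\sin(1/3).
\]
The time $\tau'$ takes all large values and $s_2-s_1$ is arbitrarily small. Thus $\tilde\gamma\to s^*$, which proves theorem \ref{main}(i).

\subsection{The angle of arrival}

Suppose that $\mu$ has a continuous positive density near $x^*$. Then $\nu$ has one near $s^*$. By (\ref{conc}), the mass of $G'd\nu$ outside $(s_1,s_2)$ is $o(D)$. The remaining mass occupies a $G$-interval of length $D-o(D)$, and its density with respect to $dG$ is the density of $\nu$. This is as close to a positive constant as desired when $s_2-s_1$ is small. Hence $m-\frac12(L+R)=o(D)$, and lemma \ref{perp} applies to the pair $\alpha,\beta$.

Suppose instead that $\nu((s_1,s_2))=0$. By (\ref{conc}), condition (\ref{spread}) eventually holds for each $\delta>0$, and $M=o(\Delta)$. The last conclusion of lemma \ref{gap} and of its mirror image therefore fails, which forces $\hat m\to0$. Also $\sigma\to\infty$ because $\Delta\sim D$. Lemma \ref{perp} again applies, and the proof of theorem \ref{main} is complete.

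\section{Slit trajectories for top-hat data}\label{traj}

Let $h=c\ne0$ for $|x|\le1$ and $h=0$ otherwise. By symmetry take $a_0>0$, with $a_0\ne1$. Writing $w^\pm=g_t(\pm1)$,
\begin{equation}\label{hat}
F'(w)=1+\frac c\pi\left(\frac1{w-w^+}-\frac1{w-w^-}\right).
\end{equation}

\subsection{A single slit}

If $c(a_0-1)<0$ then $\mu\le0$, and the slit escapes vertically whenever $V(0)>0$. The remaining cases are as follows.

\begin{theorem}\label{tophat}
Let $a_0$ range over $(0,1)$ if $c<0$, and over $(1,\infty)$ if $c>0$. There is a unique threshold $a_*(c)$ in this range with the following properties.
\begin{enumerate}
\item[(i)] If $a_0$ lies strictly between $a_*$ and $1$, the slit lands at a right angle, in $(1,\infty)$ if $c<0$ and in $(-1,1)$ if $c>0$.
\item[(ii)] If $a_0$ lies on the other side of $a_*$, the slit escapes vertically.
\item[(iii)] If $a_0=a_*$ and $c>0$, it lands at a right angle in $(-\infty,-1)$.
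\item[(iv)] If $a_0=a_*$ and $c<0$, then ${\rm Re}\,\gamma\to+\infty$ and ${\rm Im}\,\gamma\to|c|/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $\xi_\pm=1/(a-w^\pm)$, $\rho=\xi_-/\xi_+$ and $u=V-1=c(1-\rho)\xi_+/\pi$. Then $(u,\rho)$ determines $\xi_\pm$, and
\begin{equation}\label{mean}
\bar\xi=\frac{u(1+\rho)}{2(1+u)}\,\xi_+ .
\end{equation}
In the time $d\lambda=\xi_+^2dt/(1+u)$, equation (\ref{xi}) gives
\begin{equation}\label{plane}
\frac{du}{d\lambda}=u(Au-2B),\qquad\frac{d\rho}{d\lambda}=\rho(1-\rho^2)(2-u),
\end{equation}
where $A=1+4\rho+\rho^2$ and $B=1+\rho+\rho^2$. Initially $u=2c/(\pi(a_0^2-1))>0$, and $\rho=(a_0-1)/(a_0+1)$ has the sign of $c$.

Let $u_0(\rho)=2B/A$ where $A>0$, and $u_0=\infty$ elsewhere. Where finite, $u_0$ is decreasing on $\rho\le1$, with $u_0(0)=2$ and $u_0(1)=1$. The only equilibria with $u>0$ and $|\rho|\le1$ are $(u,\rho)=(2,0)$ and $(1,1)$.

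\emph{Capture.} In the region $u>\max(2,u_0)$, $u$ increases and $|\rho|$ decreases, so the region is invariant. There is no equilibrium with $u>2$, so $u\to\infty$. Since $d\log|\rho|/du\le-\epsilon/u$ for some $\epsilon>0$, also $\rho\to0$. Moreover $\int\xi_+^2dt=\infty$, because $d\log u/dt\le6\xi_+^2$. By (\ref{mean}), $\bar\xi/\xi_+\to1/2$. Lemma \ref{perp}, applied to the points $z=1,\infty$ if $c<0$ and $z=\pm1$ if $c>0$, gives the behaviour in (i).

\emph{Escape.} In the regions $\{u<2,\ \rho<0\}$ and $\{u<1,\ \rho>0\}$, $u$ decreases and $\rho$ is monotone, so $u\to0$. Then $\ell=1/\xi_+$ satisfies $\dot a\ell\to0$ and $d\ell^2/dt\to4$. Hence $T=\infty$ and $\dot a=o(t^{-1/2})$, and lemma \ref{esc} applies.

\emph{Other orbits.} Consider an orbit entering none of these regions. If $\rho>0$, then $1\le u\le2$ and $\rho$ is non-decreasing. The limit set is invariant and has $\rho$ constant, so it is the point $(1,1)$. This is a hyperbolic saddle with unstable manifold in $\rho=1$, so only one orbit in $\rho<1$ tends to it.

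If $\rho<0$, then $2<u\le u_0$ and the orbit tends monotonically to $(2,0)$. Along it
\[
\frac{du}{d\rho}=\frac{u(Au-2B)}{|\rho|(1-\rho^2)(u-2)},\qquad
\frac{\partial}{\partial u}\,\frac{u(Au-2B)}{u-2}=A+\frac{12|\rho|}{(u-2)^2}.
\]
The last expression is positive near $\rho=0$. Two such orbits would separate as $\rho$ increases, so there is at most one.

The length $w^+-w^-=c(1-\rho)^2/(\pi\rho u)$ is strictly monotone in time and equals $2$ initially. For given $c$, an orbit therefore contains at most one initial point. So capture or escape occurs for all but at most one $a_0$.

Both are open conditions on $a_0$. Capture occurs for $a_0$ near $1$. Escape occurs for large $a_0$ if $c>0$. It occurs for small $a_0$ if $c<0$, by continuity, since $du/d\lambda=-2u(u+1)$ on $\rho=-1$. Connectedness now gives the threshold $a_*$ and proves (i) and (ii).

\emph{The threshold path.} If $c>0$, then $\bar\xi/\xi_-\to1/2$ and $\int\xi_-^2dt=\infty$. Lemma \ref{perp} for the points $z=\infty,-1$ gives (iii).

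If $c<0$, then $\ell=w^+-a\to|c|/(2\pi)$ and $T=\infty$, so $\gamma\to\infty$ by theorem \ref{main}. Also $\dot a>0$, so ${\rm Re}\,\gamma\ge a_0$. Follow the point $z=\gamma(t)$ over the time interval $[0,t]$, and let $\vartheta=\arg(g-w^+)$. By (\ref{loewner}), $\vartheta$ increases to $\pi$ and $d({\rm Im}\,g)=-\ell\,d\vartheta$. So ${\rm Im}\,\gamma(t)=\int\ell\,d\vartheta$ is bounded, and ${\rm Re}\,\gamma\to+\infty$. The value of $\vartheta$ at any fixed time then tends to $0$ as $t\to\infty$. Hence ${\rm Im}\,\gamma\to\pi\lim\ell=|c|/2$.
\end{proof}

On the threshold orbit $u<u_0$, since otherwise $u$ would never again decrease. Initially $u_0=(3a_0^2+1)/(3a_0^2-1)$ when $3a_0^2>1$. Combining this with $u>2$ for $c<0$, or $u>1$ for $c>0$, and solving the resulting quadratic inequalities gives
\[
0.825<a_*(-1)<0.869,\qquad 1.179<a_*(1)<1.280 .
\]
The values $0.885$ and $1.11$ reported in \cite{mcd}, which were computed with the coefficient $2\sqrt2$, lie outside these ranges.

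\subsection{Pairs of slits}

Symmetric slits starting at $\pm a_0$ are generated by $dg_t/dt=4g_t/(g_t^2-a^2)$. Near the right tip $\dot Z=2/Z-(\dot a-1/a)+O(Z)$, so the argument of \S\ref{growth} gives
\[
\dot a=1/a+3F''(a)/F'(a).
\]
Here $F'$ is given by (\ref{hat}) with $w^\pm=\pm b$, and $\dot b=4b/(b^2-a^2)$.

\begin{theorem}\label{pair}
Let $0<a_0<1$ and $V(0)>0$. If the pair grows for all time, the right tip $\gamma$ tends to infinity. For each $c$, $\arg\gamma\to2\pi/5$ except for at most one $a_0$, for which $\arg\gamma\to0$. This exceptional value exists when $-\pi<c<0$.
\end{theorem}

\begin{proof}
Put $r=a^2/b^2$, $u=V-1$ and $d\lambda=dt/(b^2-a^2)$. Then $b=e^{4\lambda}$, $u=-2c/(\pi b(1-r))$, and
\[
\frac{dr}{d\lambda}=(1-r)(K+2),\qquad\frac{du}{d\lambda}=u(K-2),\qquad
K=\frac{4r(u-2)}{(1-r)(1+u)} .
\]
There are three possibilities.
\begin{enumerate}
\item[(a)] At some time $u<2$. Then $u$ decays exponentially. Since $dr/d\lambda=2-10r+12ru/(1+u)$, $r$ stays in $(0,1)$ and tends to $1/5$.
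\item[(b)] At some time $K>2$. Then $u$, $r$ and $K$ increase, and $dr/d\lambda$ has a positive lower bound. So $r$ reaches $1$, and growth ends in finite time.
\item[(c)] Always $0\le K\le2$. Then $r\to1$ and $u\to2$ as $\lambda\to\infty$.
\end{enumerate}
As $r$ solves a scalar ODE in $\lambda$, distinct solutions are ordered. Two solutions of type (c) with $r_1<r_2$ would have $u_1<u_2$ and $K_1\le K_2$. Then $u_2/u_1$ would be non-decreasing and could not tend to $1$. So (c) holds for at most one $a_0$. Conditions (a) and (b) are open. For $-\pi<c<0$ they hold near $a_0=0$ and $a_0=1$ respectively, so (c) does occur.

It remains to treat the tip in cases (a) and (c), where $b^2-a^2\to\infty$. Follow the point $z=\gamma(t)$, which lies in the first quadrant, and put $Q=(g^2-a^2)/(b^2-a^2)$. In the time $d\lambda'=r\,d\lambda/(1-r)$,
\[
\frac{dQ}{d\lambda'}=(1-Q)\left(\frac8Q+8+\frac{6(1-r)}r-\frac{12u}{1+u}\right).
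\]
Thus $dQ^2/d\lambda'=16+O(|Q|)$ uniformly for $|Q|\le1$. At a fixed small $\lambda'$-time $\epsilon$ before $Q$ vanishes, it follows that ${\rm Im}\,Q\ge\sqrt\epsilon$. Since ${\rm Im}(g^2)$ decreases in time, ${\rm Im}(\gamma(t)^2)$ is at least $\sqrt\epsilon$ times the value of $b^2-a^2$ at that moment. So $\gamma\to\infty$.

Along the same trajectory $\chi=\arg g$ decreases to $0$ and $\vartheta=\arg(g^2-b^2)$ increases to $\pi$, with $d\chi=-(1-r)\,d\vartheta/(2r)$. At any fixed time $t_0$, $\chi=\arg\gamma(t)+o(1)$ and $\vartheta=2\arg\gamma(t)+o(1)$ as $t\to\infty$. Integrating from $t_0$ and then letting $t_0\to\infty$ gives $\arg\gamma\to\frac\pi2(1-\lim r)$. This equals $2\pi/5$ in case (a) and $0$ in case (c).
\end{proof}

\section{Dipole on the real axis}\label{dip}

Let $\mu=-q\delta_0$ and $a_0>0$. By (\ref{pot}) the dipole has strength $qg_t'(0)$ in the $w$-plane. The factor $g_t'(0)$, absent from \cite{mcd}, is what keeps its strength fixed in the physical plane. If $q>0$, growth starts precisely when $a_0^2>q$, and the slit then escapes vertically by theorem \ref{main}(iii).

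If $q<0$, put $\xi=1/(a-g_t(0))$ and $u=V-1$. Equation (\ref{xi}) gives $\bar\xi=u\xi/(1+u)$ and
\[
\frac{du}{dt}=\frac{6\xi^2u(u-1)}{1+u},\qquad u(0)=\frac{|q|}{a_0^2},\qquad
\frac{u(u-1)}{\xi^3}={\rm constant}.
\]
For $a_0>\sqrt{|q|}$ it follows that $u\to0$, and the slit escapes vertically as in theorem \ref{tophat}.

The inversion $z\mapsto|q|/\bar z$ preserves both the field and local symmetry. Slits with $a_0<\sqrt{|q|}$ are therefore inverses of escaping slits, and they end at the dipole itself, at a right angle to the axis. For $a_0=\sqrt{|q|}$, uniqueness implies that the slit is fixed by the inversion. It is the semicircle $|z|=\sqrt{|q|}$, ending at $-\sqrt{|q|}$.

For $q=-1$ the threshold is thus exactly $1$, in place of the value $1.35$ in \cite{mcd}, and no path stops short of the axis. The semicircle also checks (\ref{adot}): the symmetry requires $u\equiv1$, and this is a solution only when the coefficient is $3$.

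\section{Conclusion}

For boundary data lying on one side of the slit value, a geodesic slit cannot stall, spiral or oscillate indefinitely. It has a single end point, on the real axis or at infinity. The proof of theorem \ref{main}(i) uses only that $\nu$ is a non-zero positive measure of compact support. By conformal mapping it therefore covers growth from the tip of any existing simple slit, for which $h$ need not equal $h_0$ near the base.

It was asked in \cite{mcd} whether some $h(x)$ produces the driving function $a(t)=t$, whose path is known exactly \cite{KNK}. The equilibrium $(2,0)$ of (\ref{plane}) supplies one. Take $a_0=0$, with $h=4\pi$ for $x>2$ and $h=0$ otherwise. Then $F'(w)=1+4/(b-w)$, where $b=g_t(2)$. When $b-a=2$, equations (\ref{loewner}) and (\ref{adot}) give $\dot b=\dot a=1$, so $a(t)=t$ for all time.

Several problems remain open. One is to classify the paths when $h-h_0$ changes sign, where stalling can occur. Another is to find the angle of arrival at points where the data are irregular. For several slits, only the symmetric pairs of theorem \ref{pair} have been treated, and an analogue of theorem \ref{main} would be the natural next step toward stream networks fed by distributed sources.

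\end{document}
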